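\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\Schur}{\texttt{Schur}}
\newcommand{\eps}{\varepsilon}

\title{A Schur Complement Cheeger Inequality for Entropy Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectral gap and the log-Sobolev constant of a reversible Markov chain are each determined, up to a universal factor, by effective conductances between pairs of sets. On a path, this gives the classical criteria of Muckenhoupt type. The modified log-Sobolev constant $\alpha_G$, which is the optimal rate of decay of relative entropy, has lacked such a description even for birth--death chains.

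We give one for every finite reversible chain. Up to a universal factor, $\alpha_G$ is the minimum of an explicit quotient formed from the Schur complement onto $O(\log\log(1/\pi_{\min}))$ disjoint sets. This number of sets is optimal. For all birth--death chains, finite or infinite, we obtain an explicit necessary and sufficient condition for the modified log-Sobolev inequality, with universal constants.
\end{abstract}

\section{Introduction}

Let $G$ be a connected graph on a vertex set $V$, with edge weights $c_{xy}$ and a positive probability vector $\pi$. The Markov chain that jumps from $x$ to $y$ at rate $c_{xy}/\pi_x$ is reversible with respect to $\pi$, and every finite irreducible reversible chain has this form. Let $\lambda_G$ be its spectral gap. For disjoint vertex sets $A$ and $B$, let $I$ be the Schur complement of $G$ onto $A\cup B$, and let $c^I(A,B)$ be the weight of the edges of $I$ between the two sets. Schild showed that these cuts remove the square root from Cheeger's inequality.

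\begin{theorem}[\cite{Sch18}; see \cite{MWW19} for general $\pi$]\label{thm:known}
Up to universal constant factors,
$$\lambda_G\asymp\min_{A,B}\frac{c^I(A,B)}{\min(\pi(A),\pi(B))}.$$
\end{theorem}

This belongs to the theory of isocapacitary inequalities begun by Maz'ya \cite{Maz11}. The log-Sobolev constant obeys the same formula with an extra logarithm in the denominator \cite{BR03,SS19}. It also has a characterization by hitting times \cite{HP18}.

We study the third standard constant of a Markov chain, the \emph{modified log-Sobolev constant}
$$\alpha_G:=\inf_{f>0}\frac{\sum_{\{x,y\}}c_{xy}(f_x-f_y)(\log f_x-\log f_y)}{\Ent_\pi(f)}.$$
It is the largest $\alpha$ for which relative entropy to $\pi$ contracts by $e^{-\alpha t}$ in time $t$, from every initial distribution \cite{BT06}. It underlies many optimal mixing time bounds \cite{CGM21,CLV21}. Up to constants, it lies between the log-Sobolev constant and $\lambda_G$, and these can differ by a factor of order $\log(1/\pi_{\min})$. Salez, Tikhomirov and Youssef \cite{STY23} showed that it is within a factor $O(\log(1/p))$ of the log-Sobolev constant, where $p$ is the smallest nonzero transition probability. We know of no earlier description of $\alpha_G$ by cuts or capacities with a bounded loss.

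Pairs of sets cannot provide one in the manner of Theorem \ref{thm:known}, but short sequences of sets can. A \emph{cascade} is a sequence $\mathbf S=(S_0,\dots,S_s)$ of disjoint vertex sets with $s\ge1$, $S_0\ne\emptyset$ and $\pi(S_s)\ge1/2$. The intermediate sets may be empty. Write
$$\ell(A):=\max\{1,\log(1/\pi(A))\},\qquad \ell_G:=\max_{x\in V}\ell(\{x\}).$$
Let $I$ be the Schur complement onto $S_0\cup\dots\cup S_s$. With $t_0:=0$ and $t_i:=4^{i-1}$ for $i\ge1$, define
\begin{equation}\label{eq:eta}
\eta(\mathbf S):=\frac{\sum_{i<j}e^{-t_i}\,t_j\,c^I(S_i,S_j)}{\pi(S_0)\min\{t_s,\ell(S_0)\}}.
\end{equation}
For $s=1$, this is the quotient in Theorem \ref{thm:known}. Let $\eta_G$ be the minimum of $\eta(\mathbf S)$ over cascades with $s\le1+\log_4\ell_G$. For the random walk on an unweighted $n$-vertex graph, these have $O(\log\log n)$ sets.

\begin{theorem}\label{thm:main}
For every finite $G$,
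$$\alpha_G/25\le\eta_G\le 3\cdot10^6\,\alpha_G.$$
\end{theorem}

The proof builds on the sweep of \cite{Sch18}, which clamps a test vector to a window $[q/2,q]$ and eliminates the vertices inside the window. We add two steps. First, we clamp the \emph{logarithm} of the test function. The resulting windows overlap heavily, but their costs decay geometrically. Second, we let an obstacle problem decide which vertices to eliminate. This is needed because eliminating a vertex can join a large value directly to a very small one, which is expensive for entropy. We have not optimized the constants.

\subsection{Birth--Death Chains}

Let $G$ be a path on $\{0,\dots,n\}$ or on $\{0,1,2,\dots\}$, and let $m$ be a median of $\pi$. For $x\ne m$, let $\mu_x$ be the total mass of $x$ and the vertices beyond it, as seen from $m$. Let $R_1,\dots,R_k$ be the resistances (reciprocal weights) of the edges on the walk from $x$ to $m$, in that order, and let $R$ be their sum. The spectral gap is comparable to $\inf_x1/(\mu_xR)$, and the log-Sobolev constant to $\inf_x1/(\mu_xR\log(1/\mu_x))$. These criteria are due to Miclo \cite{Mic99}, following Muckenhoupt \cite{Muc72} and Bobkov and G\"otze \cite{BG99}.

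Neither criterion decides whether entropy decays exponentially. For example, the $M/M/\infty$ queue has $\alpha_G>0$ but no log-Sobolev inequality \cite{Wu00}. The property is missing from Chen's table of explicit criteria for birth--death processes \cite{Che05}. Caputo, Dai Pra and Posta \cite{CDP09} gave sufficient conditions for chains with monotone rates. The closest work that we know of is by Polaczyk \cite{Pol23}, who gave necessary conditions and closely related sufficient conditions. We give one condition that is both.

For $\eps>0$, consider the recursion
\begin{equation}\label{eq:euler}
y_0:=0,\qquad y_j:=y_{j-1}+\eps R_j\,\mu_x^{\,1-y_{j-1}}\qquad(1\le j\le k).
\end{equation}
The last term is continuous and strictly increasing in $\eps$. Let $\eps_x$ be the unique value for which $y_k=1$.

\begin{theorem}\label{thm:bd}
For every irreducible birth--death chain with a stationary probability vector $\pi$,
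$$\frac1{5000}\inf_{x\ne m}\eps_x\le\alpha_G\le200\inf_{x\ne m}\eps_x.$$
In particular, $\alpha_G>0$ if and only if a single $\eps>0$ gives $y_k\le1$ in \eqref{eq:euler} for every $x\ne m$.
\end{theorem}

The recursion \eqref{eq:euler} is Euler's method for $y'=\eps\mu_x^{1-y}$ on $[0,R]$, with one step per edge. A single step of length $R$ would give $\eps=1/(\mu_xR)$, the criterion for the spectral gap. The exact solution would give $\eps=(1-\mu_x)/(\mu_xR\log(1/\mu_x))$, the criterion for the log-Sobolev constant. The proof of Theorem \ref{thm:bd} is in Appendix \ref{app:bd}.

For an example, take a path with $k$ unit edges and give mass $e^{-P}$ to each vertex other than $0$. With $J:=\eps Pe^{-P}$, the numbers $z_j:=Py_j$ for $x=k$ satisfy $z_j=z_{j-1}+Je^{z_{j-1}}$. Each edge after the first adds a level to a tower of exponentials, and the other choices of $x$ give shorter towers. For fixed $k$ and large $P$, we get
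$$\alpha_G\asymp\frac{e^P}{P}\log^{(k-1)}P,$$
where $\log^{(j)}$ is the $j$-fold logarithm. So any criterion with universal constants must be able to produce iterated logarithms of every depth.

\subsection{The Number of Sets}

Given disjoint sets, take the Schur complement onto their union and contract each set to one vertex that carries its mass. We call the result a \emph{Schur minor} of $G$. Theorem \ref{thm:known} says that two-vertex Schur minors determine $\lambda_G$ up to a constant factor. Let $\alpha_G^{(r)}$ be the minimum of $\alpha_M$ over Schur minors $M$ with at least $2$ and at most $r$ vertices.

\begin{theorem}\label{thm:sets}
There are universal constants $C,c>0$ such that, for every finite $G$ and every $r\ge2$,
$$\alpha_G\le\alpha_G^{(r)}\le C\,\ell_G^{1/(r-1)}\alpha_G.$$
For every integer $N\ge2$, there is a graph with $\ell_G=2^{N+1}$ such that
$$\alpha_G^{(r)}\ge c\,\frac{(r-1)\,\ell_G^{1/(r-1)}}{\log\ell_G}\,\alpha_G\qquad(3\le r\le N+1).$$
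\end{theorem}

Thus a constant-factor approximation requires $r=\Omega(\log\ell_G)$, which matches Theorem \ref{thm:main}. The proof is in Appendix \ref{app:sets}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Energy and entropy}: Logarithms are natural unless a base is shown. Graphs have at least two vertices, and are finite unless stated otherwise. Let $L_G$ be the Laplacian matrix of $G$, and write
$$\cE_G(f,g):=f^TL_Gg=\sum_{\{x,y\}}c_{xy}(f_x-f_y)(g_x-g_y).$$
Let $\cE_G(f):=\cE_G(f,f)$, and let $\cD_G(f):=\cE_G(f,\log f)$ be the \emph{entropy production}. For $a\ge b>0$ and $\delta:=\log(a/b)$, we use the elementary inequalities
\begin{equation}\label{eq:edge}
\tfrac12a\min(\delta,\delta^2)\le(a-b)\delta\le a\min(\delta,\delta^2),\qquad(a-b)\delta\ge4(\sqrt a-\sqrt b)^2.
\end{equation}
The last one gives $\cD_G(f)\ge4\cE_G(\sqrt f)$.

Let $\Psi(a,t):=a\log(a/t)-a+t$. This is nonnegative, and it increases when either argument moves away from the other. For positive vertex masses with any finite total, define
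\begin{equation}\label{eq:ent}
\Ent_G(f):=\min_{t>0}\sum_x\pi_x\Psi(f_x,t).
\end{equation}
The minimum is attained at the $\pi$-weighted mean of $f$. Then $\alpha_G$ is the infimum of $\cD_G(f)/\Ent_G(f)$ over positive $f$ with $0<\Ent_G(f)<\infty$. The total mass of $G$ is always $1$, but that of a minor may be smaller.

\begin{proposition}\label{prop:two}
Let $A\ne\emptyset$ and $B$ be disjoint, with $\pi(B)\ge1/2$. Let $T\ge1$ and $\tau:=\min\{T,\ell(A)\}$. Then $\tau\pi(A)\le e^{-\tau/2}$, and for every $t>0$,
$$\pi(A)\Psi(1,t)+\pi(B)\Psi(e^{-T},t)\ge\tau\pi(A)/25.$$
\end{proposition}

\begin{proof}
If $\tau=1$, the first claim follows from $\pi(A)\le1/2$. Otherwise it follows from $\pi(A)\le e^{-\tau}$ and $\tau\le e^{\tau/2}$. For $t\le e^{-\tau/2}$,
$$\Psi(1,t)\ge\tau/2-1+e^{-\tau/2}\ge\tau/10,$$
since $\tau\ge1$. For $t\ge e^{-\tau/2}$,
$$\Psi(e^{-T},t)\ge\Psi(e^{-\tau},e^{-\tau/2})=e^{-\tau/2}\bigl(1-(1+\tau/2)e^{-\tau/2}\bigr)\ge0.09\,e^{-\tau/2}\ge0.09\,\tau\pi(A).$$
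The second claim follows in both cases.
\end{proof}

\noindent\textbf{Schur complements}: For a nonempty $S\subseteq V$ with complement $Z$, the graph $\Schur(G,S)$ is the connected graph on $S$ whose Laplacian is
$$L_G[S,S]-L_G[S,Z]L_G[Z,Z]^{-1}L_G[Z,S].$$
The Schur minor $M$ of disjoint sets $S_0,\dots,S_s$ with union $S$ is obtained from $\Schur(G,S)$ by contracting each nonempty $S_i$ to a vertex of mass $\pi(S_i)$.

An \emph{extension} of a function $g$ on $M$ is a function on $V$ that equals $g(S_i)$ on each $S_i$. Exactly one extension $f$ satisfies $L_Gf=0$ on $Z$. It is called the \emph{harmonic extension}, and by the maximum principle it is positive when $g$ is.

\begin{proposition}\label{prop:schur}
If $f$ is the harmonic extension of $g$, and $f'$ is any extension of $g'$, then $\cE_G(f,f')=\cE_M(g,g')$.
\end{proposition}

\begin{proof}
The vector $L_Gf$ vanishes on $Z$ and equals $L_{\Schur(G,S)}f_S$ on $S$. Take its inner product with $f'$. Contraction does not change the result, because both functions are constant on each $S_i$.
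\end{proof}

\noindent\textbf{Profiles}: A \emph{profile of depth $T$} is a function $u:V\to[0,T]$ whose \emph{top} $A:=\{u=0\}$ and \emph{bottom} $B:=\{u=T\}$ satisfy
$$A\ne\emptyset,\qquad\pi(B)\ge1/2,\qquad1\le T\le\ell(A).$$
It represents the test function $e^{-u}$. Define
$$h(a,b):=e^{-\min(a,b)}\min(|a-b|,|a-b|^2),\qquad\hD_G(u):=\sum_{\{x,y\}}c_{xy}h(u_x,u_y).$$
By \eqref{eq:edge}, $\cD_G(e^{-u})\le\hD_G(u)$. Let
$$Q(u):=\frac{\hD_G(u)}{T\pi(A)},$$
and let $\beta_G$ be the infimum of $Q(u)$ over all profiles.

\section{Lower bound}

The first inequality of Theorem \ref{thm:main} rests on the fact that taking a Schur minor cannot decrease the modified log-Sobolev constant.

\begin{lemma}\label{lem:lower}
Every Schur minor $M$ satisfies $\alpha_G\le\alpha_M$. Moreover, $\alpha_G\le25\eta_G$ and $\alpha_G\le25\beta_G$. The last inequality also holds for countable $V$.
\end{lemma}

\begin{proof}
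Let $g>0$ be a function on $M$, and let $f$ be its harmonic extension. Since $\log f$ is an extension of $\log g$, Proposition \ref{prop:schur} gives
\begin{equation}\label{eq:lift}
\cD_G(f)=\cD_M(g).
\end{equation}
Dropping the eliminated vertices from \eqref{eq:ent} gives $\Ent_G(f)\ge\Ent_M(g)$. Hence $\alpha_G\le\alpha_M$.

Let $M$ be the minor of a cascade, and take $g(S_i):=e^{-t_i}$. The numerator of \eqref{eq:eta} is at least $\cD_M(g)$. By Proposition \ref{prop:two}, the denominator is at most $25\Ent_M(g)$. So $\alpha_G\le25\eta(\mathbf S)$.

For a profile $u$, the same proposition gives $\Ent_G(e^{-u})\ge T\pi(A)/25$. So $\alpha_G\le25Q(u)$.
\end{proof}

\section{Upper bound}

It remains to prove the second inequality of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:upper}
$\eta_G\le3\cdot10^6\,\alpha_G$.
\end{lemma}

We pass from a test function to a profile, and then from the profile to a sequence of sets.

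\begin{lemma}\label{lem:sweep}
For finite or countable $V$, we have $\beta_G\le200\,\alpha_G$.
\end{lemma}

\begin{lemma}\label{lem:round}
Let $u$ be a profile with depth $T$, top $A$ and bottom $B$. Let $K\ge4$, and let $s\ge1$ be an integer with $K^{s-1}\le T\le K^s$. Put $t_0:=0$ and $t_i:=TK^{i-s}$ for $1\le i\le s$. There are disjoint sets $S_0,\dots,S_s$, with Schur minor $M$, such that:
\begin{itemize}
\item (Large ends) $A\subseteq S_0$ and $B\subseteq S_s$.
\item (Low entropy production) The function $g(S_i):=e^{-t_i}$ has $\cD_M(g)\le256K\,\hD_G(u)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:upper} given Lemmas \ref{lem:sweep} and \ref{lem:round}]
Let $u$ be a profile of depth $T$ with top $A$. Choose $s$ with $4^{s-1}\le T<4^s$, so that $s\le1+\log_4\ell_G$. Then $u':=\min(u,4^{s-1})$ is a profile with the same top, and $\hD_G(u')\le\hD_G(u)$. Apply Lemma \ref{lem:round} to $u'$ with $K=4$. This gives a cascade $\mathbf S$, and the levels $t_i$ are those in \eqref{eq:eta}.

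For $i<j$ we have $t_j-t_i\ge\max(1,3t_j/4)$, so $(e^{-t_i}-e^{-t_j})(t_j-t_i)\ge e^{-t_i}t_j/3$. The numerator of $\eta(\mathbf S)$ is therefore at most $3\cD_M(g)\le3072\,\hD_G(u)$. The function $p\mapsto p\max\{1,\log(1/p)\}$ is nondecreasing, so the denominator is at least
$$\pi(A)\min\{t_s,\ell(A)\}=t_s\pi(A)\ge T\pi(A)/4.$$
Hence $\eta_G\le12288\,Q(u)$. Take the infimum over $u$ and apply Lemma \ref{lem:sweep}.
\end{proof}

We turn to the sweep. For $q>0$, let $\kappa_q(y):=\min(q,\max(q/2,y))$ be the clamp used in \cite{Sch18}. For an integer $k\ge2$ and $a>0$, put
$$U_k(a):=2\bigl(k-\kappa_k(\log a)\bigr)\in[0,k].$$
The next estimate controls the overlap of the windows $[k/2,k]$. Its proof is in Appendix \ref{app:tech}.

\begin{proposition}\label{prop:tech}
For all $a,b>0$,
$$\sum_{k\ge2}e^k\,h(U_k(a),U_k(b))\le24(a-b)\log(a/b).$$
\end{proposition}

\begin{proof}[Proof of Lemma \ref{lem:sweep}]
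Let $f>0$, scaled to have mean $1$. Then $\Ent_G(f)=\sum_x\pi_x\Psi(f_x,1)$. We split this sum at $f_x=e^2$.

\medskip\noindent\textbf{Large values.} Let $A_k:=\{f\ge e^k\}$ for $k\ge2$. Markov's inequality gives $\pi(A_k)\le e^{-k}$ and $\pi(f\le e^{k/2})\ge1-1/e$. So $U_k(f)$ is a profile of depth $k$ with top $A_k$ whenever $A_k\ne\emptyset$. By Proposition \ref{prop:tech},
$$\beta_G\sum_{k\ge2}ke^k\pi(A_k)\le\sum_{k\ge2}e^k\,\hD_G(U_k(f))\le24\,\cD_G(f).$$
For $e^k\le a<e^{k+1}$ with $k\ge2$, we have $\Psi(a,1)\le ke^{k+1}+1\le3ke^k$. Hence
\begin{equation}\label{eq:large}
\beta_G\sum_{x:f_x\ge e^2}\pi_x\Psi(f_x,1)\le72\,\cD_G(f).
\end{equation}

\medskip\noindent\textbf{Small values.} This part is the usual sweep for the spectral gap. Let $\theta$ be a median of $\sqrt f$, and let $g$ be either $(\sqrt f-\theta)_+$ or $(\theta-\sqrt f)_+$. Let $q$ range over the integer powers of $2$. If $\{g\ge q\}$ is nonempty, then $2(q-\kappa_q(g))/q$ is a profile of depth $1$ with that top. Therefore
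$$\beta_G\,q^2\,\pi(g\ge q)\le4\,\cE_G(\kappa_q(g)).$$
The windows $[q/2,q]$ have disjoint interiors, so $\sum_q\cE_G(\kappa_q(g))\le\cE_G(g)$. Also $g_x^2\le4\sum_{q\le g_x}q^2$. Thus $\beta_G\sum_x\pi_xg_x^2\le16\,\cE_G(g)$. Adding the two choices of $g$ gives
$$\beta_G\operatorname{Var}_\pi(\sqrt f)\le16\,\cE_G(\sqrt f)\le4\,\cD_G(f).$$
Let $\nu\le1$ be the mean of $\sqrt f$. Then
$$\sum_x\pi_x(\sqrt{f_x}-1)^2=2(1-\nu)\le2(1-\nu^2)=2\operatorname{Var}_\pi(\sqrt f).$$
For $a<e^2$, we have $\Psi(a,1)\le(a-1)^2\le14(\sqrt a-1)^2$. So the vertices with $f_x<e^2$ contribute at most $112\,\cD_G(f)$ to $\beta_G\Ent_G(f)$. Together with \eqref{eq:large}, this gives $\beta_G\Ent_G(f)\le184\,\cD_G(f)$.
\end{proof}

The sets in Lemma \ref{lem:round} come from the following procedure.

\medskip\noindent$\texttt{RoundProfile}(G,u,K,s)$:
\begin{enumerate}
\item Form the windows $W_0:=(0,1/8)$ and $W_i:=(t_i/4,t_i/2)$ for $1\le i<s$.
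\item Let $\Phi:[0,T]\to[0,T]$ be the continuous function that rises linearly from $t_i$ to $t_{i+1}$ across $W_i$ and is constant on each interval outside the windows. Put $w':=\Phi(u)$.
\item For each vertex $x$, let $F_x:=[t_i,t_{i+1}]$ if $u_x\in W_i$. Let $F_x:=\{w'_x\}$ if $u_x$ is in no window.
\item Let $w$ minimize $\cE_G(w)$ subject to $w_x\in F_x$ for all $x$.
\item Return the sets $S_i:=\{x:w_x=t_i\}$ for $0\le i\le s$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:round}]
\textbf{The windows.} We have $1\le t_1\le K$, and $t_{i+1}=Kt_i$ for $i\ge1$. Each window lies in $(0,T)$ and has length at least $1/8$. For $i<j$, we have $\sup W_i\le t_j/8$, so
\begin{equation}\label{eq:gap}
\inf W_j-\sup W_i\ge t_j/8.
\end{equation}
In particular, $\Phi$ is well defined.

\medskip\noindent\textbf{Large ends.} The points $0$ and $T$ are in no window, and $\Phi$ fixes both. Hence $A\subseteq S_0$ and $B\subseteq S_s$.

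\medskip\noindent\textbf{Low entropy production.} If $x$ is in none of the sets $S_i$, then $w_x$ is an interior point of $F_x$, so $(L_Gw)_x=0$. Thus $w$ is the harmonic extension of $-\log g$. Let $\psi$ be the increasing function that is linear on each $[t_i,t_{i+1}]$ and has $\psi(t_i)=-e^{-t_i}$. Then $\psi(w)$ is an extension of $-g$, and Proposition \ref{prop:schur} gives $\cD_M(g)=\cE_G(\psi(w),w)$.

Since $w'_x\in F_x$, optimality in the coordinate $x$ gives $(L_Gw)_x(w'_x-w_x)\ge0$. The number $\psi(w'_x)-\psi(w_x)$ has the same sign as $w'_x-w_x$. Summing over $x$ yields
\begin{equation}\label{eq:vi}
\cD_M(g)=\cE_G(\psi(w),w)\le\cE_G(\psi(w'),w).
\end{equation}

Fix an edge $xy$ with $u_x\le u_y$. Write $\Delta v:=v_y-v_x$ for any vector $v$, and let $\delta:=\Delta u$. We claim that
\begin{equation}\label{eq:claim}
\Delta\psi(w')\,\Delta w\le\tfrac12\,\Delta\psi(w)\,\Delta w+128K\,h(u_x,u_y).
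\end{equation}
Both terms on the right are nonnegative. If $(u_x,u_y)$ meets no window, the left side is zero. Otherwise, let $W_i$ and $W_j$ be the first and last windows that it meets. Then $F_x\subseteq[t_i,t_{i+1}]$ and $F_y\subseteq[t_j,t_{j+1}]$. Moreover,
\begin{equation}\label{eq:weights}
e^{-t_i}\le2e^{-u_x},\qquad t_{i+1}e^{-t_i}\le2Ke^{-u_x}.
\end{equation}
For $i=0$, these follow from $u_x<1/8$ and $t_1\le K$. For $i\ge1$, they follow from $u_x<t_i/2$ and $t_ie^{-t_i/2}\le1$.

Suppose that $i=j$. On $[t_i,t_{i+1}]$, the function $\psi$ has constant slope $\gamma\le e^{-t_i}/(t_{i+1}-t_i)$. So
$$\Delta\psi(w')\,\Delta w=\gamma\,\Delta w'\,\Delta w\le\tfrac12\,\Delta\psi(w)\,\Delta w+\tfrac\gamma2(\Delta w')^2.$$
Since $|\Delta w'|\le(t_{i+1}-t_i)\min(1,8\delta)$, the last term is at most $32\,t_{i+1}e^{-t_i}\min(1,\delta^2)$. By \eqref{eq:weights}, this is at most $64K\,h(u_x,u_y)$.

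Suppose instead that $i<j$. By \eqref{eq:gap}, $\delta\ge t_j/8\ge1/8$, so $\min(\delta,\delta^2)\ge t_j/64$. By \eqref{eq:weights},
$$\Delta\psi(w')\,\Delta w\le e^{-t_i}t_{j+1}\le2Kt_je^{-u_x}\le128K\,h(u_x,u_y).$$

This proves \eqref{eq:claim}. Multiply it by $c_{xy}$, sum over the edges, and use \eqref{eq:vi}. The result is $\cD_M(g)\le\frac12\cD_M(g)+128K\,\hD_G(u)$, which finishes the proof.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:bd}}\label{app:bd}

\begin{proof}[Proof of Theorem \ref{thm:bd}]
Let $\eps_*:=\inf_{x\ne m}\eps_x$. By Lemmas \ref{lem:lower} and \ref{lem:sweep}, it is enough to show that $\eps_*/25\le\beta_G\le8\eps_*$.

For $x\ne m$, we have $\mu_x\le1/2$. Put $\Lambda_x:=\log(1/\mu_x)$, and for $J>0$ define
$$z_0(J):=0,\qquad z_j(J):=z_{j-1}(J)+JR_je^{z_{j-1}(J)}.$$
Multiplying \eqref{eq:euler} by $\Lambda_x$ shows that $z_k(J)=\Lambda_x$ exactly when $J=J_x:=\eps_x\mu_x\Lambda_x$. Induction on $j$ gives
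\begin{equation}\label{eq:scale}
z_j(\theta J)\ge\theta z_j(J)\qquad(\theta\ge1).
\end{equation}

\medskip\noindent\textbf{Upper bound on $\beta_G$.} Fix $x\ne m$. Write $z_j:=z_j(J_x)$ and $\delta_j:=z_j-z_{j-1}$, and let $T:=\max(1,\Lambda_x)\le2\Lambda_x$. Set $u:=\min(2z_j,T)$ at the vertex $j$ steps from $x$ toward $m$. Extend $u$ by $0$ beyond $x$ and by $T$ on the other side of $m$. This is a profile whose top has mass $\mu_x$. The $j$th edge contributes at most
$$\frac4{R_j}e^{-2z_{j-1}}\min(\delta_j,\delta_j^2)=4J_xe^{-z_{j-1}}\min(1,\delta_j)\le8J_x\bigl(e^{-z_{j-1}}-e^{-z_j}\bigr)$$
to $\hD_G(u)$. The sum telescopes, so $Q(u)\le8J_x/(T\mu_x)\le8\eps_x$.

\medskip\noindent\textbf{Lower bound on $\beta_G$.} Let $u$ be a profile with depth $T$, top $A$ and bottom $B$. Put $J:=\hD_G(u)>0$. We may assume that $J$ is finite.

\medskip\noindent\textbf{Case 1: $u_m\ge T/2$.} One side of $m$ carries at least half of the mass of $A$. Let $x$ be the point of $A$ on that side nearest to $m$, so that $\mu_x\ge\pi(A)/2$. Let $a_0=0,a_1,\dots,a_k=u_m$ be the values of $u$ on the walk from $x$ to $m$. Let $E_j$ be the contribution of the $j$th edge to $J$. Then
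$$a_j-a_{j-1}\le\frac{E_j}{4J}+JR_je^{a_{j-1}}.$$
This is trivial for a nonpositive increment. An increment of at least $1$ equals $E_jR_je^{a_{j-1}}$, and $E_j\le J$. An increment in $(0,1)$ equals $(E_jR_je^{a_{j-1}})^{1/2}$, and the AM--GM inequality applies.

Let $b_j:=a_j-\sum_{i\le j}E_i/(4J)$. Then $b_0=0$ and $a_j\le b_j+1/4$, so $b_j\le b_{j-1}+2JR_je^{b_{j-1}}$. By induction,
$$z_k(2J)\ge b_k\ge T/2-1/4\ge T/4.$$
Now \eqref{eq:scale} gives $z_k(8J\max(1,\Lambda_x/T))\ge\Lambda_x$. Since $z_k$ is increasing in $J$, this means that
$$8J\ge\eps_x\,\mu_x\min(\Lambda_x,T).$$
The concave function $p\log(1/p)$ is at least $\pi(A)\ell(A)/2$ at both $p=\pi(A)/2$ and $p=1/2$. Hence $\mu_x\Lambda_x\ge T\pi(A)/2$. Also $\mu_xT\ge T\pi(A)/2$. Therefore $Q(u)\ge\eps_x/16$.

\medskip\noindent\textbf{Case 2: $u_m<T/2$.} One side of $m$ carries at least half of the mass of $B$. Let $x$ be the point of $B$ on that side nearest to $m$, so that $\mu_x\ge1/4$. Every $y_j$ in \eqref{eq:euler} is nonnegative, so $\eps_x\mu_xR\le1$. By \eqref{eq:edge} and Cauchy--Schwarz along the walk from $x$ to $m$,
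$$J\ge4\,\cE_G(e^{-u/2})\ge\frac{4(e^{-T/4}-e^{-T/2})^2}{R}\ge(1-e^{-1/4})^2e^{-T/2}\eps_x\ge\frac{e^{-T/2}\eps_x}{25}.$$
Proposition \ref{prop:two} gives $e^{-T/2}\ge T\pi(A)$. Therefore $Q(u)\ge\eps_x/25$.
\end{proof}

\section{Proof of Theorem \ref{thm:sets}}\label{app:sets}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
\textbf{General graphs.} Lemma \ref{lem:lower} gives $\alpha_G\le\alpha_G^{(r)}$. Given a profile $u$ of depth $T\le\ell_G$, apply Lemma \ref{lem:round} with
$$K:=\max(4,T^{1/(r-1)}),\qquad s:=\max(1,\lceil\log_KT\rceil)\le r-1.$$
Proposition \ref{prop:two} gives $\Ent_M(g)\ge T\pi(A)/25$, so $\alpha_M\le6400K\,Q(u)$. The upper bound now follows from Lemma \ref{lem:sweep}.

\medskip\noindent\textbf{The example.} Put $P:=2^N$. The vertices are $a,b,v_1,\dots,v_N$. Join $v_j$ to $a$ with weight $2^{-j}$ and to $b$ with weight $e^{2^j}$. Give $a$ mass $e^{-P}$, give each $v_j$ mass $e^{-2P}$, and give $b$ the remaining mass. Then $\ell_G=2P$.

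Consider the profile with $u_a=0$, $u_b=P$ and $u_{v_j}=\min(P,2^j+N)$. It has
$$\hD_G(u)\le\sum_{j=1}^N\bigl(2^{-j}(2^j+N)+e^{-N}P\bigr)\le3N.$$
By Lemma \ref{lem:lower}, $\alpha_G\le75Ne^P/P$.

Let $k:=r-1\in[2,N]$ and $\Gamma:=kP^{1/k}$. We must show that $\alpha_G^{(r)}=\Omega(\Gamma/N)\,\alpha_G$. If $P^{1/k}<64$, this follows from $\alpha_G^{(r)}\ge\alpha_G$. So assume that $P^{1/k}\ge64$. Since $kP^{1/k}$ is convex in $k$, we also have $\Gamma\le\max(2\sqrt P,2N)\le3\sqrt P$.

\medskip\noindent\textbf{Its minors.} Let $M$ be a Schur minor with at most $r$ vertices. Let $u$ be a profile of $M$ after its masses are normalized to total $1$. Let $T$ be its depth, and regard its top $A$ and bottom $B$ as subsets of $V$. Then $T\le\ell(A)$, and $B$ carries at least half of the mass of $M$. Let $f$ be the harmonic extension of $e^{-u}$. By \eqref{eq:lift}, $\hD_M(u)\ge\cD_G(f)$. Entropy scales linearly with the masses, so by Lemma \ref{lem:sweep} it suffices to prove that
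\begin{equation}\label{eq:goal}
\frac{\cD_G(f)}{T\pi(A)}=\Omega\Bigl(\frac{\Gamma e^P}{P}\Bigr).
\end{equation}

Any two vertices of $G$ are joined by a path of resistance at most $4$. Hence $\cD_G(f)\ge4\cE_G(\sqrt f)\ge(1-e^{-1/2})^2\ge1/7$. The vertex $b$ is either eliminated or in $B$. If $a\notin A$, then $\pi(A)\le Ne^{-2P}$ and $T\le2P$, and \eqref{eq:goal} follows.

Assume that $a\in A$. Then $b\in B$, since otherwise $a$ would carry more than half of the mass of $M$. Also $\pi(A)\le2e^{-P}$ and $T\le P$. It remains to show that $\cD_G(f)/T=\Omega(\Gamma/P)$. For $T\le\sqrt P$, this follows from $\cD_G(f)\ge1/7$. So assume that $T>\sqrt P$, which gives $T^{1/k}\ge8$.

For $j\ge1$ with $2^j\le T$, let $T_j$ be the least value of $u$ that is at least $2^{j-1}$. The two edges at $v_j$ contribute at least $T_j/2^{j+2}$ to $\cD_G(f)$, for one of three reasons:
\begin{itemize}
\item If $v_j$ is eliminated, they act as one edge $ab$ of weight at least $2^{-j-1}$, which contributes at least $T/2^{j+2}$.
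\item If $v_j$ has value $t\ge2^{j-1}$, then $t\ge T_j$, and the edge $av_j$ contributes at least $t/2^{j+1}$.
\item If $v_j$ has value $t<2^{j-1}$, then the edge $v_jb$ contributes at least $e^{2^j-t}(T-t)/2\ge T/4$.
\end{itemize}

Let $\tau_1<\dots<\tau_p=T$ be the values of $u$ that are at least $1$, so that $p\le k$. Put $\tau_0:=1/2$. Let $\rho_i:=\tau_i/\tau_{i-1}$ for $i\le p$, and $\rho_i:=1$ for $p<i\le k$. If $\rho_i\ge4$, choose $j$ with $\tau_{i-1}<2^{j-1}\le2\tau_{i-1}$. Then $2^j\le T$ and $T_j=\tau_i$, so the edges at $v_j$ contribute at least $\rho_i/16$. Different indices $i$ give different indices $j$. Since $\prod_i\rho_i=2T$, the AM--GM inequality yields
$$\cD_G(f)\ge\frac1{16}\sum_{i=1}^k(\rho_i-4)\ge\frac k{16}\bigl(T^{1/k}-4\bigr)\ge\frac k{32}T^{1/k}.$$
As $T\le P$, we get $\cD_G(f)/T\ge\Gamma/(32P)$. This proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Proposition \ref{prop:tech}}\label{app:tech}

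\begin{proof}[Proof of Proposition \ref{prop:tech}]
By symmetry, assume that $a\ge b$. Put $p:=\log a$ and $\delta:=\log(a/b)$. For every $k$, we have $0\le U_k(b)-U_k(a)\le2\delta$. There are three ranges of $k$.

\medskip\noindent\textbf{Case 1: $k\le p$.} Here $U_k(a)=0$, so $e^{k-U_k(a)}=ae^{-(p-k)}$.

\medskip\noindent\textbf{Case 2: $p<k<2p$.} Here $U_k(a)=2(k-p)$, so $e^{k-U_k(a)}=ae^{-(k-p)}$.

\medskip\noindent\textbf{Case 3: $k\ge2p$.} Here $U_k(a)=U_k(b)=k$, and the term vanishes.

\medskip
In every case, the $k$th term is at most $4ae^{-|k-p|}\min(\delta,\delta^2)$. We have $\sum_{k\in\mathbb Z}e^{-|k-p|}\le(e+1)/(e-1)<3$. So the whole sum is at most $12a\min(\delta,\delta^2)$, which is at most $24(a-b)\delta$ by \eqref{eq:edge}.
\end{proof}

\end{document}
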